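\documentclass[12pt, oneside]{amsart}

\usepackage{geometry}
\usepackage[mathscr]{euscript}
\usepackage{enumerate}
\usepackage{amsthm,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\acl}{\operatorname{acl}}

\begin{document}

\title[Polynomial reducts of the complex field]{An elementary classification of the polynomial reducts of the complex field}
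\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 03C60; Secondary 03C45, 12L12}

\begin{abstract}
Let $\cP$ be a set of complex polynomials. Castle and Tran proved that the structure $(\CC;\cP)$ defines $+$ and $\times$ unless the members of $\cP$ are all unary, all linear, or all monomials after one common translation, and they identified the structure in the last two cases. Their proof uses Zilber's Restricted Trichotomy, the theory of locally modular groups, and an Elekes--R\'onyai type theorem. We give a short proof of the full classification that uses none of these. Instead of interpreting a field, we show directly that automorphisms of the structure are field automorphisms. Only textbook model theory and algebra are needed.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and result}
How much of the complex field does a polynomial remember? The polynomial $x-y$ remembers addition and nothing more, and $x^2y^3$ remembers multiplication and nothing more. By contrast, both field operations are first-order definable from $x^2+y^2$. Castle and Tran \cite{CT} discovered that the last behavior is the rule, and found all the exceptions. In this paper we prove their theorem by elementary means.

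We first fix some terminology. Two structures on $\CC$ are \textbf{interdefinable} if they have the same definable sets, with parameters allowed. A polynomial is \textbf{linear} if its total degree is at most one. For $r\in\CC$, put $x\times_r y=(x-r)(y-r)+r$. An \textbf{$r$-monomial} is a monomial with respect to this operation, that is, a polynomial
$$r+c\,(x_1-r)^{m_1}\cdots(x_n-r)^{m_n}\qquad (c\in\CC,\ m_1,\dots,m_n\geq 0).$$

\begin{theorem}[Castle--Tran]\label{main}
Let $\cP$ be a set of complex polynomials and let $\sM=(\CC;\cP)$. Then exactly one of the following holds:
\begin{enumerate}[{\rm (i)}]
\item $\sM$ is interdefinable with $(\CC;\mathcal U)$ for a set $\mathcal U$ of unary polynomials.
\item $\sM$ is interdefinable with the vector space $(\CC;+,(\lambda\cdot)_{\lambda\in F})$ for a unique subfield $F\subseteq\CC$.
\item $\sM$ is interdefinable with $(\CC;\times_r)$ for a unique $r\in\CC$.
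\item $\sM$ is interdefinable with $(\CC;+,\times)$.
\end{enumerate}
The case can be read off from $\cP$. We are in {\rm (i)} exactly when no member of $\cP$ depends on two or more variables. If some member does, then we are in {\rm (ii)} exactly when all members are linear, and $F$ is then generated by the coefficients of their variables; we are in {\rm (iii)} exactly when all members are $r$-monomials; and otherwise we are in {\rm (iv)}.
\end{theorem}

Definability in reducts of $\CC$ was studied early on by Martin \cite{Martin}, who added one rational function to $(\CC;+)$ or to $(\CC;\times)$. Marker and Pillay \cite{MP} then determined all reducts in which $+$ is definable, and Castle and Hasson \cite{CH} did the same for $\times$. The difficulty in Theorem \ref{main} is that neither operation is available at the start.

The proof in \cite{CT}, which is the only earlier one we know, meets this difficulty by dividing into cases according to the geometry of $\sM$. If $\sM$ is non-trivial and locally modular, theorems of Hrushovski \cite{Hr} and Hrushovski--Pillay \cite{HP} supply a group and describe its definable sets. This information is converted into a statement about small expansion of finite sets, to which a theorem of Jing, Roy and Tran \cite{JRT} applies. If $\sM$ is not locally modular, Zilber's Restricted Trichotomy \cite{Rab,HS,Cas} supplies an interpreted field. A geometric argument, together with \cite{CH}, then removes the finite cover separating that field from $\CC$.

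Our proof uses none of these results, nor the group configuration theorem. It interprets no group or field, and it involves neither imaginaries nor local modularity. Besides Rouch\'e's theorem and first properties of affine varieties, it relies only on the textbook facts stated in Section 2.

\subsection{Outline of proofs and organization of the paper}
Section 2 collects preliminaries. Section 3 handles the structures in (i)--(iii), which is routine. For the remaining case, we pass to a suitable reduct $\sN$ of $\sM$ with constants for a countable algebraically closed field $k$. It suffices to prove that every automorphism $\sigma$ of $\sN$ preserves $+$ and $\times$. There are four steps.

In Section 4 we find a definable family of polynomials that fix a point $o$ and have varying slope there. If there is no such family, a differential identity shows that we are in one of the exceptional cases.

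In Section 5 we show that algebraic closure in $\sN$ is field-theoretic algebraic closure over $k$. Any algebraic relation among slopes can be expressed by saying that $o$ is a double root of a definable equation, and a double root lowers the number of solutions. We never need the converse implication, so we never need to define tangency.

It follows that $\sigma$ preserves algebraic dependence. In Section 6 we apply $\sigma$ to linear forms in three transcendentals and take differentials. This embeds one projective plane in another, and so yields a field embedding $\tau$. Moreover, the points $(\sigma(a),\tau(a))$ lie on an algebraic curve.

In Section 7 we observe that definable polynomials permute the components of this curve. Iterating until the permutation is trivial gives $\sigma=\tau$. Section 8 assembles the proof of Theorem \ref{main}.

Several of these ideas have a history. Detecting tangency by counting intersections, and multiplying slopes by composition, go back to Zilber and Rabinovich; see \cite{Rab,MP,HS}. Castle \cite{Cas} showed how to add slopes using a ternary relation that need not be a group law. Derivative tests like the one in Section 4 are familiar from work on the Elekes--R\'onyai problem \cite{ER}. Section 6 is closest to work of Evans and Hrushovski \cite{EH91,EH95}, who studied planes of linear forms and proved, using the group configuration, that automorphisms of the geometry of algebraic dependence come from the field. We prove the variant we need directly, by combining Ingleton's linearization of algebraic dependence \cite{Ing} with the classical proof of the fundamental theorem of projective geometry. Finally, the device of iterating away a finite permutation is adapted from \cite[Section 7]{CT}, and Lemma \ref{specialize} and Proposition \ref{exceptional} follow the corresponding arguments of \cite{CT}.

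\subsection{Notation and convention}
Definability allows parameters unless we write $\emptyset$-definable. A polynomial is definable if its graph is. Definable polynomials are closed under composition and under substitution of constants. Subscripts $x,y,s,t$, and their capital counterparts, denote partial derivatives. We write $\overline{k(A)}$ for the algebraic closure in $\CC$ of the field $k(A)$.

\section{Preliminaries}

\subsection{Some model theory}
The facts in this subsection can be found in \cite[Chapters 3, 4 and 6]{Marker}.

\begin{definition}
Let $k\subseteq\CC$ be a countable algebraically closed field. A \textbf{$k$-reduct} is a structure on $\CC$, in a countable language, that has a constant for each element of $k$ and whose basic relations and functions are constructible over $k$.
\end{definition}

\begin{fact}\label{basic}
Let $\sN$ be a $k$-reduct, and let $\acl$ be its algebraic closure operator.
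\begin{enumerate}
\item Every $\emptyset$-definable set is constructible over $k$, and $\acl(A)\subseteq\overline{k(A)}$.
\item $\sN$ is saturated. In particular, finite tuples of the same type are conjugate under an automorphism, and an infinite definable set whose definable subsets are all finite or cofinite is strongly minimal.
\item $\sN$ is strongly minimal, so $\acl$ is a pregeometry.
\item If $T$ is a $\emptyset$-definable strongly minimal set, then any two $\acl$-independent $n$-tuples of elements of $T$ have the same type.
\end{enumerate}
\end{fact}

We will obtain definability from the usual Beth--Svenonius criterion.

\begin{lemma}\label{beth}
Let $\sN$ be a $k$-reduct, and let $X\subseteq\CC^n$ be constructible over $k$. If every automorphism of $\sN$ preserves $X$, then $X$ is definable in $\sN$.
\end{lemma}

\begin{proof}
By Fact \ref{basic}(2), any $a\in X$ and $b\notin X$ are separated by a formula of $\sN$. There are countably many such formulas, and the field $\CC$ is saturated. So, for fixed $a$, a finite conjunction of them holds of $a$ and defines a subset of $X$. By saturation again, finitely many of these subsets cover $X$.
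\end{proof}

\subsection{Some algebra}
The following is where characteristic zero matters most.

\begin{fact}[{\cite[Theorem 16.14]{Eis}}]\label{diff}
Let $L\subseteq\CC$ be a subfield and let $d:\CC\to\Omega_{\CC/L}$ be the universal $L$-derivation. Then $a_1,\dots,a_n\in\CC$ are algebraically independent over $L$ if and only if $da_1,\dots,da_n$ are linearly independent over $\CC$.
\end{fact}

We also record how to reduce the number of variables.

\begin{lemma}\label{specialize}
Let $Q(x_1,\dots,x_n)$ be a polynomial.
\begin{enumerate}
\item If $Q$ depends on at least two variables, then $(\CC;Q)$ defines a binary polynomial depending on both variables.
\item If $Q$ is not linear, then $(\CC;Q)$ defines a non-linear unary polynomial.
\item If $Q$ is not an $r$-monomial, then $(\CC;Q)$ defines a unary polynomial that is not an $r$-monomial.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), keep two variables on which $Q$ depends, and substitute generic constants for the rest. For (2), if $Q$ has degree at least two in some $x_i$, substitute generic constants for the other variables. Otherwise some term of $Q$ is divisible by a product $x_ix_j$, and setting $x_j=x_i$ reduces us to the previous situation. For (3), expand $Q-r$ in powers of $x_1-r,\dots,x_n-r$. There are at least two terms, and two of them differ in the exponent of some $x_i-r$. Substitute generic constants for the other variables.
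\end{proof}

\section{The Exceptional Reducts}

This section treats the structures in (i)--(iii) of Theorem \ref{main}. We first check that they arise as claimed, and then that they define no unexpected polynomials.

\begin{proposition}\label{exceptional}
Let $\sM=(\CC;\cP)$, where some member of $\cP$ depends on at least two variables.
\begin{enumerate}
\item If all members of $\cP$ are linear, then $\sM$ is interdefinable with the vector space $\CC$ over the field $F$ generated by the coefficients of their variables.
\item If all members of $\cP$ are $r$-monomials, then $\sM$ is interdefinable with $(\CC;\times_r)$.
\end{enumerate}
\end{proposition}

\begin{proof}
In both cases $\cP$ is clearly definable in the stated structure. For the converse, translate so that $r=0$ in (2). Let $(*,e)$ be $(+,0)$ in (1) and $(\times,1)$ in (2). Substituting constants, we obtain a definable $P(x,y)$ that depends on both variables and has the form $ax+by+c$ or $cx^my^n$, respectively. The maps $P(\cdot,e)$ and $P(e,\cdot)$ are surjective, and $P(x,y)*c=P(x,e)*P(e,y)$. Hence
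$$\{(P(x,e),P(e,y),P(x,y)):x,y\in\CC\}$$
is the graph of $\mu(u,v)=u*v*c'$, where $c'$ is the $*$-inverse of $c$. So $u*v=\mu(u,\mu(v,c*c))$ is definable, which proves (2).

In (1), the scalars $\lambda$ for which $x\mapsto\lambda x$ is definable now form a field. It contains each coefficient generating $F$: set the other variables equal to $0$ and subtract the constant term.
\end{proof}

\begin{lemma}\label{nomore}
Let $Q(x_1,\dots,x_n)$ be a polynomial.
\begin{enumerate}
\item If $Q$ is definable from unary polynomials, it depends on at most one variable.
\item If $Q$ is definable in the $F$-vector space $\CC$, it is linear and the coefficients of its variables lie in $F$.
\item If $Q$ is definable in $(\CC;\times_r)$, it is an $r$-monomial.
\end{enumerate}
\end{lemma}

\begin{proof}
A definition of $Q$ uses finitely many parameters and basic operations. Let $k$ be a countable algebraically closed field containing these parameters and the coefficients of these operations and of $Q$. Any permutation of $\CC$ that fixes $k$ pointwise and commutes with these operations also commutes with $Q$. Choose $\bar a=(a_1,\dots,a_n)$ algebraically independent over $k$.

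(1) Suppose $Q$ depends on $x_1$ and $x_2$. Take an automorphism of $L=\overline{k(a_1)}$ over $k$ with $a_1\mapsto a_1+1$, and extend it by the identity on $\CC\setminus L$. A non-constant member of $k[x]$ preserves both $L$ and $\CC\setminus L$, so this permutation commutes with all of $k[x]$. Since $Q(\bar a)\notin L$, we get $Q(a_1+1,a_2,\dots,a_n)=Q(\bar a)$. Thus $Q$ is periodic in $x_1$, a contradiction.

(2) Let $F_0=F\cap k$ and $H=k+F_0a_1+\dots+F_0a_n$. Write $\CC=H\oplus V$ as an $F_0$-vector space. The map $h+v\mapsto h-v$ commutes with $Q$, and its set of fixed points is $H$. So $Q(\bar a)\in H$, as required.

(3) We may assume $r=0$ and $Q\neq0$. Let $H\leq\CC^\times$ consist of the elements having a positive power in the group generated by $k^\times$ and $\bar a$. Then $H$ is divisible and contains the roots of unity, so $\CC^\times=H\times V$ with $V$ torsion-free. The map $hv\mapsto hv^{-1}$, extended by $0\mapsto0$, shows as before that $Q(\bar a)\in H$. So a positive power of $Q$ is a Laurent monomial, and hence $Q$ is a monomial.
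\end{proof}

\section{A Family with Varying Slope}

We now turn to the main case. The purpose of this section is to produce a definable family of polynomials with a common fixed point and non-constant slope there.

\begin{assumption}\label{standing}
In Sections 4--7, $\sM=(\CC;\cP)$ defines a polynomial $P(x,y)$ depending on both variables and a unary polynomial $g$ of degree at least two. Moreover, there is no $r$ such that all definable unary polynomials are $r$-monomials.
\end{assumption}

For a polynomial $f(x,s,t)$, let $J(f)=f_sf_{xt}-f_tf_{xs}$ be the Jacobian of $(f,f_x)$ with respect to $(s,t)$.

\begin{lemma}\label{jacobian}
There is a definable polynomial $f(x,s,t)$ with $J(f)\neq0$.
\end{lemma}

\begin{proof}
Suppose not. Choose $t_0$ such that $P_x(\cdot,t_0)$ and $P_y(\cdot,t_0)$ are non-zero polynomials, and let $\alpha(u)=P_x(u,t_0)/P_y(u,t_0)$. Let $h$ be any non-constant definable unary polynomial, and put $w=P(x,s)$ and $f=P(h(w),t)$. Since $J(f)=0$, the ratio $f_s/f_t$ does not depend on $x$. At $t=t_0$ this ratio is
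$$\alpha(h(w))\,h'(w)\,P_y(x,s).$$
Divide by the same expression for the identity map in place of $h$. We find that the function $\alpha(h(w))h'(w)/\alpha(w)$ of $w$ does not depend on $x$. As $w$ does depend on $x$, this function is a constant $c_h\neq0$. Writing $\alpha=A/B$ with $A,B$ coprime polynomials, we obtain
\begin{equation}\label{eq:form}
(A\circ h)\,h'\,B=c_h\,A\,(B\circ h).
\end{equation}

First take $h=g$. The polynomials $A\circ g$ and $B\circ g$ have no common root, so $A\circ g$ divides $A$. Since $\deg g\geq2$, it follows that $A$ is constant. Comparing degrees gives $\deg g-1+\deg B=\deg g\cdot\deg B$, so $\deg B=1$. Let $r$ be the root of $B$.

For general $h$, equation \eqref{eq:form} now reads $(u-r)h'(u)=c_h(h(u)-r)$. If $h(u)-r=\sum_j b_j(u-r)^j$, then $jb_j=c_hb_j$ for all $j$, so only one $b_j$ is non-zero. Thus $h$ is an $r$-monomial. Constants are $r$-monomials as well, so this contradicts Assumption \ref{standing}.
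\end{proof}

Next we arrange a fixed point. We also construct a polynomial $S$ that will serve to add slopes.

\begin{proposition}\label{family}
There are $o\in\CC$, definable polynomials $S(x,y)$ and $f(x,s,t)$, and a definable subset $T$ of a curve in $\CC^2$, such that:
\begin{enumerate}
\item $S(o,o)=o$, and $S_x(o,o)$ and $S_y(o,o)$ are non-zero.
\item $f(o,p)=o$ for all $p\in T$.
\item Every definable subset of $T$ is finite or cofinite.
\item $T$ contains a cofinite subset $T_0$ of an irreducible curve, on which the slope $\lambda(p)=f_x(o,p)$ is non-constant.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $f$ from Lemma \ref{jacobian}, and let $k_0$ be a countable algebraically closed field containing the coefficients of $P$ and $f$.

\begin{claim}\label{connect}
For all $a,b\in\CC\setminus k_0$ there is a definable unary polynomial $h$ with $h(a)=b$ and $h'(a)\neq0$.
\end{claim}

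\begin{proof}
By composing two such polynomials, we may assume $a,b$ are algebraically independent over $k_0$. Choose $c$ with $P(a,c)=b$. Then $a,c$ are algebraically independent over $k_0$, so $P_x(a,c)\neq0$. Take $h=P(\cdot,c)$.
\end{proof}

Let $o,s_0,t_0$ be algebraically independent over $k_0$. Use the claim to choose $h_1,h_2,h_3$ sending, with non-zero derivative,
$$o\mapsto s_0,\qquad P(o,s_0)\mapsto o,\qquad f(o,s_0,t_0)\mapsto o,$$
respectively. Then $S(x,y)=h_2(P(x,h_1(y)))$ satisfies (1).

We have $J(h_3\circ f)=(h_3'\circ f)^2J(f)$. So after replacing $f$ by $h_3\circ f$, we have $f=o$ and $J(f)\neq0$ at $(o,s_0,t_0)$. Thus $f(o,\cdot,\cdot)$ and $\lambda$ are local coordinates at $(s_0,t_0)$. In particular, $C=\{p\in\CC^2:f(o,p)=o\}$ is a definable curve, and $\lambda$ is non-constant on its irreducible component $C_0$ through $(s_0,t_0)$.

Every infinite definable subset of $C$ is constructible, so it contains all but finitely many points of some component. We can therefore partition $C$ into a largest possible finite number of infinite definable sets. Each piece satisfies (3). Let $T$ be the piece that meets $C_0$ in a cofinite subset of $C_0$, and let $T_0=T\cap C_0$.
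\end{proof}

\section{Recovering Algebraic Dependence}

In this section we use the family just constructed to show that definable polynomials detect every algebraic dependence.

\begin{notation}
Fix the data of Proposition \ref{family}. Let $k$ be a countable algebraically closed field over which $o,P,g,S,f,T,T_0$ are all defined, and let
$$\sN=(\CC;P,g,S,f,T,(c)_{c\in k}).$$
This is a $k$-reduct, and all of its definable sets are definable in $\sM$. By Fact \ref{basic}(2), $T$ is strongly minimal in $\sN$. From now on, $\acl$ and types refer to $\sN$.
\end{notation}

\begin{lemma}\label{slopes}
For every $\Phi\in k[z_1,\dots,z_n]$ there is a term $G(x,\bar p)$ of $\sN$ such that, for all $\bar p=(p_1,\dots,p_n)\in T^n$,
$$G(o,\bar p)=o\quad\text{and}\quad G_x(o,\bar p)=\Phi(\lambda(p_1),\dots,\lambda(p_n)).$$
\end{lemma}

\begin{proof}
Let $R$ be the set of all $\Phi$ admitting such a term. It contains $z_i$, by taking $f(x,p_i)$, and it contains $0$, by taking the constant $o$. Composing two terms in the variable $x$ shows that $R$ is closed under products. Substituting two terms into $S$ shows that $R$ is closed under
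\begin{equation}\label{eq:sum}
(\Phi,\Phi')\mapsto S_x(o,o)\,\Phi+S_y(o,o)\,\Phi'.
\end{equation}
The terms $f(x,p)$ with $p\in T_0\cap k^2$ show that $R$ contains a cofinite subset of $k$. Every element of $k^\times$ is a product of two elements of that subset, so $k\subseteq R$. We may therefore rescale $\Phi$ and $\Phi'$ in \eqref{eq:sum}, and conclude that $R$ is closed under sums. Hence $R=k[z_1,\dots,z_n]$.
\end{proof}

\begin{proposition}\label{acl}
For every $A\subseteq\CC$ we have $\acl(A)=\overline{k(A)}$.
\end{proposition}

\begin{proof}
Both closure operators are pregeometries, and $\acl(A)\subseteq\overline{k(A)}$. So it is enough to show that an $\acl$-independent tuple $a_1,\dots,a_n$ is algebraically independent over $k$. Suppose it is not.

One of the two coordinate projections, say $\pi$, is non-constant on $T_0$. Since $a_i\notin k$, there is $p_i\in T_0$ with $\pi(p_i)=a_i$, and $T\cap\pi^{-1}(a_i)$ is finite. So $p_i$ and $a_i$ are interalgebraic in $\sN$, and $\bar p=(p_1,\dots,p_n)$ is $\acl$-independent. On the other hand, the $n$ numbers $\lambda(p_i)$ lie in $\overline{k(a_1,\dots,a_n)}$, which has transcendence degree less than $n$ over $k$. They therefore satisfy a non-zero $\Phi\in k[z_1,\dots,z_n]$. Let $G$ be the term given by Lemma \ref{slopes}.

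Every Euclidean neighborhood of $p_i$ in $T_0$ has uncountable image under $\lambda$. So we can successively choose $p_i^*\in T_0$, as close to $p_i$ as we wish, with
$$\lambda(p_i^*)\notin\overline{k(p_1^*,\dots,p_{i-1}^*)}.$$
Then $\bar p^{\,*}$ is $\acl$-independent, and the $\lambda(p_i^*)$ are algebraically independent over $k$. Put
$$E(x)=G(x,\bar p)-o,\qquad E^*(x)=G(x,\bar p^{\,*})-o.$$
By the choice of $G$, we have $E(o)=E'(o)=0$, while $o$ is a simple root of $E^*$. By Fact \ref{basic}(4), $\bar p$ and $\bar p^{\,*}$ have the same type. So $E$ and $E^*$ have the same number of distinct roots. In particular, $E$ is not the zero polynomial.

Now fix disjoint closed discs centered at the roots of $E$. If $\bar p^{\,*}$ is close enough to $\bar p$, Rouch\'e's theorem shows that $E$ and $E^*$ have equally many roots in each disc, counted with multiplicity. So every disc contains a root of $E^*$, and the disc centered at $o$ contains a root of $E^*$ besides the simple root $o$. Thus $E^*$ has more distinct roots than $E$, a contradiction.
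\end{proof}

\section{From an Automorphism to a Field Embedding}

For this section and the next, fix an automorphism $\sigma$ of $\sN$ and a countable algebraically closed field $K$ with $k\subseteq K\subseteq\CC$. Note that $\sigma$ fixes $k$ pointwise. Our goal is to show that $\sigma$ is a field embedding on $K$. Here we find a field embedding that is close to $\sigma$.

\begin{proposition}\label{embedding}
There is a field embedding $\tau:K\to\CC$, fixing $k$ pointwise, such that
$$\Sigma=\{(\sigma(a),\tau(a)):a\in K\}$$
is not Zariski dense in $\CC^2$.
\end{proposition}

\begin{proof}
By Proposition \ref{acl}, $\sigma(K)$ is a subfield of $\CC$. Moreover, a tuple is algebraically independent over $K$ if and only if its image under $\sigma$ is algebraically independent over $\sigma(K)$.

Choose $u,v,w\in\CC$ algebraically independent over $K$. For $\ell\in Ku+Kv+Kw$, put
$$\delta(\ell)=d(\sigma(\ell))\in\Omega_{\CC/\sigma(K)}.$$
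Linear forms in $u,v,w$ are linearly independent over $K$ if and only if they are algebraically independent over $K$. So Fact \ref{diff} gives:
\begin{equation}\label{eq:lin}
\begin{gathered}
\ell_1,\dots,\ell_m\text{ are $K$-linearly independent}\\
\Longleftrightarrow\ \delta(\ell_1),\dots,\delta(\ell_m)\text{ are $\CC$-linearly independent.}
\end{gathered}
\end{equation}
We write $\sim$ for equality up to a non-zero scalar, and $\langle\cdot,\cdot\rangle$ for linear span.

\begin{claim}\label{staudt}
There are a field embedding $\tau:K\to\CC$ and $c\in\CC^\times$ such that $\delta(u+av)\sim\delta(u)+c\,\tau(a)\,\delta(v)$ for all $a\in K$.
\end{claim}

\begin{proof}
We use \eqref{eq:lin} throughout. Let $\xi=\delta(u)$. There are non-zero multiples $\eta=c\,\delta(v)$ of $\delta(v)$ and $\zeta$ of $\delta(w)$ with $\delta(u+v)\sim\xi+\eta$ and $\delta(u+w)\sim\xi+\zeta$. The vectors $\xi,\eta,\zeta$ are linearly independent. Define $\tau,\tau':K\to\CC$ by
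$$\delta(u+av)\sim\xi+\tau(a)\eta,\qquad \delta(u+bw)\sim\xi+\tau'(b)\zeta.$$
Both maps fix $0$ and $1$. Since $u+av+bw$ lies in $\langle u+av,w\rangle\cap\langle u+bw,v\rangle$, we have
$$\delta(u+av+bw)\sim\xi+\tau(a)\eta+\tau'(b)\zeta.$$
Since $v+bw$ lies in $\langle v,w\rangle\cap\langle u,u+v+bw\rangle$, it follows that $\delta(v+bw)\sim\eta+\tau'(b)\zeta$. Now for $a,b,e\in K$, the identity $u+av+(ab+e)w=(u+ew)+a(v+bw)$ gives
$$\xi+\tau(a)\eta+\tau'(ab+e)\zeta\in\langle\,\xi+\tau'(e)\zeta,\ \eta+\tau'(b)\zeta\,\rangle.$$
That is, $\tau'(ab+e)=\tau(a)\tau'(b)+\tau'(e)$. Taking $b=1$ and $e=0$ gives $\tau'=\tau$, and the same equation then says that $\tau$ is a ring homomorphism.
\end{proof}

\begin{claim}\label{thin}
$\Sigma$ is not Zariski dense.
\end{claim}

\begin{proof}
Here `almost all' means all but finitely many. By Proposition \ref{acl}, $u+wv\in\acl(w,u,v)$. So $(w,u,v,u+wv)$ lies in a $\emptyset$-definable set $D\subseteq\CC^4$ whose projection to the first three coordinates has finite fibers. Then $D$ is contained in the zero set of a non-zero squarefree polynomial $H\in k[A,X,Y,Z]$.

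The set of $(a,x,y)$ with $(a,x,y,x+ay)\in D$ is constructible over $k$ and contains the generic point $(w,u,v)$. So its complement lies in a hypersurface over $k$. As $u,v$ are algebraically independent over $k$, it follows that $(a,u,v,u+av)\in D$ for almost all $a\in K$. Since $\sigma$ preserves $D$, for these $a$ the polynomial $H$ vanishes at
$$\theta_a=(\sigma(a),\sigma(u),\sigma(v),\sigma(u+av)).$$

Because $H$ is squarefree, $H$ and $H_Z$ are coprime in $k(A,X,Y)[Z]$. So the ideal $(H,H_Z)$ of $k[A,X,Y,Z]$ contains a non-zero element of $k[A,X,Y]$. As $\sigma(u),\sigma(v)$ are algebraically independent over $k$, that element vanishes at $\theta_a$ for only finitely many $a$. Hence $H_Z(\theta_a)\neq0$ for almost all $a$.

Apply $d$ to the equation $H(\theta_a)=0$. Since $d(\sigma(a))=0$, we get
$$H_X(\theta_a)\,\delta(u)+H_Y(\theta_a)\,\delta(v)+H_Z(\theta_a)\,\delta(u+av)=0.$$
By Claim \ref{staudt}, for almost all $a$ we thus have $H_X(\theta_a)\neq0$ and
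$$\tau(a)=\frac{H_Y(\theta_a)}{c\,H_X(\theta_a)}.$$
So almost all points of $\Sigma$ lie in the image of the plane curve $H(A,\sigma(u),\sigma(v),Z)=0$ under one fixed rational map. This image has dimension at most one.
\end{proof}

It remains to see that $\tau$ fixes $k$. Let $a\in k$. As $\sigma$ fixes $k$ and $\tau$ is additive, $\Sigma$ contains $\ZZ(1,1)+\ZZ(a,\tau(a))$. If $\tau(a)\neq a$, this set is the image of $\ZZ^2$ under a linear automorphism of $\CC^2$, and so is Zariski dense. This contradicts Claim \ref{thin}.
\end{proof}

\section{The Field Case}

We now show that the curve containing $\Sigma$ can be taken to be the diagonal. This completes the analysis under Assumption \ref{standing}.

\begin{proposition}\label{rigid}
The maps $\sigma$ and $\tau$ agree on $K$.
\end{proposition}

\begin{proof}
Let $h$ be an iterate of $g$ with $\deg h>\deg_xP$, and put $Q(x,y)=P(x,h(y))$. Choose $c\in k$ such that $Q(x,c)$ is non-constant, and define $q_j\in k[x]$ by
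$$q_0=c,\qquad q_{j+1}(x)=Q(x,q_j(x)).$$
Then $q_j$ is non-constant for all $j\geq1$. Indeed, if $q_j$ is non-constant, then $\deg(h\circ q_j)>\deg_xP$. So when we substitute $y=h(q_j(x))$ in $P=\sum_i b_i(x)y^i$, the summand with the largest $i$ has strictly largest degree.

Both $\sigma$ and $\tau$ commute with $Q$ and with each $q_j$ on $K$. For $\sigma$ this holds because these are terms of $\sN$, and for $\tau$ because they have coefficients in $k$.

Let $\Gamma_1,\dots,\Gamma_m$ be the one-dimensional irreducible components of the Zariski closure $\overline\Sigma$. The rest of $\overline\Sigma$ is finite. The diagonal $\Delta$ is one of the $\Gamma_i$, since $(b,b)\in\Sigma$ for all $b\in k$. Put $N=m!$.

Fix $a\in K\setminus k$, and consider the polynomial map
$$\Psi(x,y)=\bigl(Q(\sigma(a),x),\,Q(\tau(a),y)\bigr).$$
For $b\in K$, it sends the point $(\sigma(b),\tau(b))$ to $(\sigma(Q(a,b)),\tau(Q(a,b)))$. The polynomial $Q(a,\cdot)$ is non-constant, so it maps $K$ onto $K$. Hence $\Psi(\Sigma)=\Sigma$, and $\Psi$ maps $\overline\Sigma$ onto a dense subset of itself. The closure of each $\Psi(\Gamma_i)$ is a point or some $\Gamma_j$, and by density every $\Gamma_j$ occurs. So $\Psi$ induces a permutation of the $\Gamma_i$, and therefore $\Psi^N(\Delta)\subseteq\Delta$.

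But $\Psi^N(c,c)=(q_N(\sigma(a)),q_N(\tau(a)))$. It follows that
$$\sigma(q_N(a))=q_N(\sigma(a))=q_N(\tau(a))=\tau(q_N(a)).$$
This holds for all $a\in K\setminus k$, and trivially for $a\in k$. Since $q_N$ maps $K$ onto $K$, we are done.
\end{proof}

\begin{theorem}\label{field}
Under Assumption \ref{standing}, $\sM$ defines $+$ and $\times$.
\end{theorem}

\begin{proof}
Any two complex numbers lie in a countable algebraically closed field $K\supseteq k$. So Propositions \ref{embedding} and \ref{rigid} show that every automorphism of $\sN$ preserves $+$ and $\times$. By Lemma \ref{beth}, these operations are definable in $\sN$, and hence in $\sM$.
\end{proof}

\section{Proof of the Main Theorem}

We drop Assumption \ref{standing} and combine the preceding results.

\begin{proof}[Proof of Theorem \ref{main}]
We first show that each condition on $\cP$ in the theorem gives the stated structure. If no member of $\cP$ depends on two or more variables, then $\sM$ is as in (i). So suppose some member does. If all members are linear, or all are $r$-monomials for a single $r$, then Proposition \ref{exceptional} gives (ii) with the stated field $F$, or (iii) with this $r$. In every other case, the three parts of Lemma \ref{specialize} give Assumption \ref{standing}, and Theorem \ref{field} gives (iv).

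These conditions on $\cP$ are exhaustive. It therefore only remains to show that the four cases exclude one another, and that $F$ and $r$ are unique. This follows from Lemma \ref{nomore}. Only in (i) is there no definable polynomial depending on two variables. Among the other cases, only in (ii) are all definable polynomials linear, and there $F$ is the set of $\lambda$ for which $x\mapsto\lambda x$ is definable. Case (iii) differs from (iv) because $x+y$ is not an $r$-monomial. Finally, comparing coefficients shows that $x\times_{r'}y$ is an $r$-monomial only if $r'=r$.
\end{proof}

In particular, we recover the consequence for single polynomials drawn in \cite{CT}.

\begin{corollary}
Suppose a complex polynomial $P$ depends on at least two variables, is not linear, and is not an $r$-monomial for any $r$. Then every complex polynomial is definable in $(\CC;P)$.
\end{corollary}

\begin{proof}
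The structure $(\CC;P)$ falls under (iv) of Theorem \ref{main}.
\end{proof}

We close with a comment on the scope of the method.

\begin{remark}
The argument is short because a polynomial is single-valued, has no poles, and is surjective unless it is constant. This is what makes the root count in Proposition \ref{acl} and the permutation in Proposition \ref{rigid} immediate. We have not reproved the Restricted Trichotomy. Nor have we reproved the criterion of \cite[Section 7]{CT} for reducts of arbitrary curves in arbitrary characteristic, which goes beyond what Theorem \ref{main} requires.
\end{remark}

\end{document}
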